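# Normal Approximation and the Bootstrap for Spatially Balanced Two-phase Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a design-based central limit theorem for phase II samples drawn by the local pivotal method or the nearest-neighbour local cube method. These designs spread the sample over the phase I variables, and their joint inclusion probabilities are intractable. Suppose that the phase I points are regularly spread and that each step of the algorithm decides one unit. Then the inverse probability weighted estimator is asymptotically normal as soon as its standard deviation exceeds the largest weighted outcome by a power of $\log N$. No model for the outcome is assumed, and any sampling fraction is allowed. Companion bounds cover arbitrary phase I points and every choice of inclusion probabilities in the local pivotal method. The variance cannot in general be estimated from the sample alone. We show that a vanishing fraction of additional measurements suffices, and we obtain a consistent bootstrap and a bootstrap Donsker theorem.

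## 1 Introduction

In a two-phase study, inexpensive variables are recorded on a whole cohort and are then used to choose the units on which expensive variables are measured [17]. The classical design draws a simple random sample within each of a few strata. Breslow and Wellner [3] found the limit of the inverse probability weighted (IPW) empirical process under this design, Saegusa and Wellner [21] added calibration, and Saegusa [20] constructed a bootstrap. Their arguments rest on exchangeability within strata.

A few strata retain little of the phase I information. The local pivotal method [11] uses more of it: neighbouring units compete for inclusion, so that the sample is spread over the phase I variables. The local cube method [12] also balances chosen totals. These designs are widely used in forest and environmental surveys. They have no exchangeability, and the outcome of each step determines which units are neighbours later.

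To our knowledge, no design-based central limit theorem was available for them. Chauvet [6] and Chauvet and Le Gleut [7] treat pivotal sampling along a fixed ordering, and [6] lists the question for the cube method as open. Chatterjee, Dey and Goswami [5] treat a different martingale design, the Gram–Schmidt walk. General functional limit theorems [1, 14] take a one-dimensional limit theorem as a hypothesis, and conditions on low-order inclusion probabilities cannot supply it [8]. Variance estimation is also unsettled; see Greene and Dasgupta [10] for recent proposals.

This paper makes three contributions. The first is a normal approximation bound for these designs (Theorem 4.1). In its sharpest form it holds for every fixed population and every sampling fraction, under a condition on the variance that is optimal up to logarithms. This generality matters because spreading the sample can lower the order of the variance.

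The second is a bootstrap. It measures the units involved in a small random selection of the algorithm's steps. This gives an unbiased, ratio-consistent variance estimator and asymptotically exact intervals (Theorem 4.2), as well as a bootstrap Donsker theorem (Theorem 4.3). Some additional measurement is unavoidable (Proposition 3.1).

The third is an application to a random cohort. With three or more continuous phase I variables, inference for the cohort total is valid for every nondegenerate bounded outcome, however smooth or rough (Corollary 5.1).

The estimation error is a martingale, and the difficulty is to show that its predictable variation concentrates. We prove that undecided units thin out at the same rate at all places and scales, and that a change in the randomness of one region stays confined to the current scale. The confinement argument is in the spirit of stabilization in geometric probability [18]. Here it must hold until the end of the algorithm, when interactions cross the whole frame.

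Section 2 defines the designs, and Section 3 defines the bootstrap. Section 4 states the main results, and Section 5 treats a random cohort. Proofs are in the Appendix.

## 2 Sampling and Local Designs

### 2.1 Sampling

A cohort consists of records $W_1,\dots,W_N$, with $N\ge3$. Phase I reveals distinct points $V_1,\dots,V_N\in[0,1]^d$, called the frame, and fixes inclusion probabilities $\pi_i\in(0,1)$. Let $\xi_i$ be the phase II sampling indicators. For an outcome $f$, put
$$z_i=\frac{f(W_i)}{\pi_i},\qquad Y=\sum_i f(W_i),\qquad \hat Y=\sum_i\xi_iz_i,\qquad \sigma^2=\operatorname{Var}\hat Y,$$
$$b=\max_i|z_i|,\qquad n=\sum_i\pi_i,\qquad \nu=N\max_i\pi_i .$$
Until Section 5 the cohort is fixed, and all probabilities refer to the design.

### 2.2 Local designs

Fix $k\ge1$. A *local design of order $k$* starts from $p=\pi$. Unit $i$ is *undecided* while $0<p_i<1$. Step $t$ has three parts.

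1. Choose an undecided unit uniformly at random.
2. Form a *cluster* from this unit and its $k$ nearest undecided neighbours, or from all undecided units if there are too few. Ties are broken by a random ordering of the labels.
3. Add to $p$ a random vector $\gamma_t$ supported on the cluster. Its law depends only on the chosen unit, the cluster and the cluster's current probabilities. It has mean zero, keeps $p$ in $[0,1]^N$, and decides at least one unit.

After at most $N$ steps $p=\xi$, and $E\xi_i=\pi_i$.

The *local pivotal method* (LPM2 in [11]) has $k=1$ and uses the update of [9]. Two probabilities $p,q$ with $p+q<1$ become $0$ and $p+q$. Otherwise they become $1$ and $p+q-1$. The assignment of these values to the two units is randomized so as to preserve means. A last remaining unit is rounded at random. The nearest-neighbour *local cube method* moves $k+1$ probabilities along a direction that preserves $k$ balancing totals, until one of them reaches $0$ or $1$.

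Let $\Sigma_t$ be the covariance matrix of $\gamma_t$ given the past and the cluster. Put
$$v_t=z^T\Sigma_tz,\qquad w_t=\frac{\operatorname{tr}\Sigma_t}{k+1}\le\frac14,\qquad Q=\sum_tv_t .$$
The error $\hat Y-Y=\sum_t\langle\gamma_t,z\rangle$ is a martingale sum, and
$$EQ=\sigma^2,\qquad E\sum_t(\Sigma_t)_{ii}=\pi_i(1-\pi_i),\qquad v_t\le(k+1)^2w_tb^2. \tag{2.1}$$

Throughout, $C$ and $c$ are positive constants depending only on $d$, $k$ and the constants in the stated assumptions. The next bound shows that $\sigma^2$ can be much smaller than $nb^2$.

**Proposition 2.1.** *For the local pivotal method, suppose that $|z_i-z_l|\le H|V_i-V_l|^s$ for all $i,l$, where $0<s\le d/2$. Then*
$$\sigma^2\le CH^2n^{1-2s/d}(\log N)^{2s/d}+b^2/4 .$$

### 2.3 Conditions

**Condition 2.1 (Regular frame).** There are $K\ge1$ and $\beta\in(0,d]$ such that, for every $i$ and every $r\le1$ with $Nr^\beta\ge K\log N$,
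$$K^{-1}Nr^\beta\le\#\{l:|V_l-V_i|\le r\}\le KNr^\beta .$$

Grids satisfy this condition. By Chernoff's bound and a union bound over dyadic radii, it also holds with probability tending to one for independent points whose density is bounded away from $0$ and $\infty$. The case $\beta<d$ allows frames on curves or surfaces.

**Condition 2.2 (Simultaneous decisions).** While more than $k+1$ units are undecided,

(a) every step decides exactly one unit; or

(b) every step sets at most one probability to $0$ and at most one to $1$.

The local pivotal method always satisfies (b). In this method each undecided unit carries the fractional part of $\sum_{i\in A}\pi_i$ for some set $A$, and these sets are disjoint. Hence (a) holds if no nonempty proper subset of the $\pi_i$ has an integer sum. An example is $\pi_i=n/N$ with $n$ and $N$ coprime.

## 3 The Bootstrap

The design compares each selected unit with neighbours that are then not observed. This obstructs variance estimation.

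**Proposition 3.1.** *There are regular frames with $N\to\infty$ for which the local pivotal method with $\pi_i=1/2$ has the following property. For every estimator $\tilde\sigma^2$ based on the frame, the steps and the sampled outcomes,*
$$\liminf_N\ \sup\ P\big(|\tilde\sigma^2/\sigma^2-1|>1/4\big)\ge1/2 ,$$
*where the supremum is over outcomes in $\{-1,1\}^N$ with $\sigma^2\ge N/4$.*

We therefore supplement the sample, as Zinger [23] did for systematic sampling. Fix $\rho\in(0,1]$. After the design has been run, *audit* each step independently with probability $\rho w_t$, and measure all units in its cluster. Let $I_t$ indicate an audit. By (2.1), the expected number of additional measurements is at most $\rho n$.

Draw independent vectors $\zeta_t\sim N(0,\Sigma_t)$ and define
$$\hat Y^*=\hat Y+\sum_t\frac{I_t\langle\zeta_t,z\rangle}{\sqrt{\rho w_t}},\qquad \hat\sigma^2=\sum_t\frac{I_tv_t}{\rho w_t}.$$
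Given the data, $\hat Y^*-\hat Y$ is $N(0,\hat\sigma^2)$. We write $P^*$ and $E^*$ for this conditional law.

**Remark 3.1.** The replicate $\hat Y^*$ is a weighted sum of measured outcomes, with weights that do not depend on $f$. In the local pivotal method, an audited contest between $i$ and $l$ contributes $(z_i-z_l)^2/\rho$ to $\hat\sigma^2$. No joint inclusion probability is needed.

## 4 Main Results

### 4.1 Normal approximation

Let $\Lambda=(\log N)^{3d+3}$, and let $\Phi$ be the standard normal distribution function.

**Theorem 4.1.** *For every local design and every outcome with $\sigma>0$,*
$$\sup_x\Big|P\Big(\frac{\hat Y-Y}{\sigma}\le x\Big)-\Phi(x)\Big|\le C\varepsilon^{1/5},$$
*where $\varepsilon$ may be chosen in any of the following ways.*

1. *For an arbitrary frame, $\varepsilon=N^{2-c}\,b^4/\sigma^4$.*
2. *Under Conditions 2.1 and 2.2(a), $\varepsilon=\Lambda\, b^2/\sigma^2$.*
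3. *Under Conditions 2.1 and 2.2(b), $\varepsilon=\Lambda\,(b^2/\sigma^2+\nu b^4/\sigma^4)$.*

**Remark 4.1.** Part 1 settles the usual regime $\sigma^2\asymp Nb^2$, with no assumption on the frame. Part 3 covers every choice of inclusion probabilities in the local pivotal method. When $\nu\asymp n$ and $\sigma^2\asymp nb^2$, it requires only $n/\Lambda\to\infty$.

Part 2 is optimal up to the logarithmic factor in its condition. If $z_i\in\{0,1\}$, then $\hat Y$ is an integer, and its distance from the normal law is at least $c/(1+\sigma)$. So the requirement $\sigma/b\to\infty$ cannot be dropped.

**Remark 4.2 (Cases not covered).** The theorem gives no conclusion for Lipschitz outcomes when $d\le2$, where $\sigma^2$ is at most logarithmic. It does not cover the variant of the local pivotal method that waits for mutual nearest neighbours. We do not claim that the exponent $1/5$ is optimal.

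### 4.2 Bootstrap consistency

**Theorem 4.2.** *The estimator $\hat\sigma^2$ is unbiased for $\sigma^2$. Take $\varepsilon\le1$ from Theorem 4.1, and put $\varepsilon'=\varepsilon+b^2/(\rho\sigma^2)$. Then $E(\hat\sigma^2/\sigma^2-1)^2\le C\varepsilon'$, and*
$$E\sup_x\big|P^*(\hat Y^*-\hat Y\le x)-P(\hat Y-Y\le x)\big|\le C\varepsilon'^{1/5}.$$
*The coverage of $\hat Y\pm\Phi^{-1}(1-\alpha/2)\,\hat\sigma$ differs from $1-\alpha$ by at most $C\varepsilon'^{1/5}$.*

In parts 2 and 3, the choice $\rho=1/\log N$ gives $\varepsilon'\le2\varepsilon$. Thus $o(n)$ additional measurements give valid inference whenever these parts give asymptotic normality.

### 4.3 Bootstrap Donsker theorem

**Condition 4.1.** The class $\mathcal F$ is countable, $|f|\le1$ on $\mathcal F$, and
$$\int_0^1\sup_\mu\sqrt{\log N(u,\mathcal F,L_2(\mu))}\,du<\infty ,$$
where $N(u,\cdot,\cdot)$ is the covering number and $\mu$ ranges over finitely supported probability measures.

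Define the processes $\mathbb H_Nf=N^{-1/2}(\hat Y-Y)$ and $\mathbb H_N^*f=N^{-1/2}(\hat Y^*-\hat Y)$. Let $BL_1$ be the set of $1$-Lipschitz maps from $\ell^\infty(\mathcal F)$ to $[0,1]$.

**Theorem 4.3.** *Consider any sequence of cohorts and local designs with $d$ and $k$ fixed. Suppose that the $\pi_i$ are bounded away from zero, that $\rho N\to\infty$, and that Condition 4.1 holds. Then*
$$\sup_{h\in BL_1}\big|E^*h(\mathbb H_N^*)-Eh(\mathbb H_N)\big|\to0\quad\text{in probability.}$$

All three theorems follow from the concentration of $Q$.

**Lemma 4.1.** *For every local design, $\operatorname{Var}Q\le CN^{2-c}b^4$. Under Condition 2.1,*
$$\operatorname{Var}Q\le\begin{cases}C\Lambda b^2(\sigma^2+b^2)&\text{under Condition 2.2(a)},\\ C\Lambda b^2(\sigma^2+b^2+\nu b^2)&\text{under Condition 2.2(b)}.\end{cases}$$

The proof runs the design in continuous time and splits $Q$ into time windows. For each window we resample the randomness in a cube whose side is adapted to the spacing of the undecided units. The disturbance passes through only $O(\log N)$ generations of neighbours. It therefore reaches few of the units still undecided in that window, and the Efron–Stein inequality applies.

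## 5 Applications to a Random Cohort

Now let $W_1,\dots,W_N$ be i.i.d. with law $P_0$. Let $\pi_i=\pi(V_i)$, where $\pi$ is bounded away from $0$ and $1$, and use the local pivotal method.

We first consider the cohort total, with the cohort conditioned upon.

**Corollary 5.1.** *Let $V$ have a density bounded away from $0$ and $\infty$ on $[0,1]^d$. Let $\pi(V)$ be atomless or an irrational constant. Let $Z=f(W)/\pi(V)$ be bounded and not almost surely constant. Assume one of the following:*

1. *$d\ge3$;*
2. *$d=2$ and $Z$ takes finitely many values;*
3. *$E\operatorname{Var}(Z\mid V)>0$.*

*Then, with $\rho=1/\log N$, the bounds in Theorems 4.1 and 4.2 tend to zero in probability.*

For population parameters, the phase I error must be added. As in [20], we give each phase its own bootstrap weights. Let $\mathbb P_N^\pi f=\hat Y/N$ and $\mathbb G_N^\pi=\sqrt N(\mathbb P_N^\pi-P_0)$. With independent standard normal variables $\eta_i$, put
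$$\hat{\mathbb G}_N^\pi f=\mathbb H_N^*f+N^{-1/2}\sum_i\eta_i(\xi_i/\pi_i)^{1/2}\{f(W_i)-\mathbb P_N^\pi f\}.$$

**Corollary 5.2.** *Let $V$ be atomless, let $\rho N\to\infty$, and assume Condition 4.1. Then $\mathbb G_N^\pi\rightsquigarrow\mathbb G+\mathbb H$ in $\ell^\infty(\mathcal F)$. Here $\mathbb G$ is a $P_0$-Brownian bridge, and $\mathbb H$ is an independent centered Gaussian process with*
$$\operatorname{Cov}(\mathbb Hf,\mathbb Hg)=P_0\Big\{\frac{1-\pi(V)}{\pi(V)}\operatorname{Cov}(f,g\mid V)\Big\}.$$
*Given the data, $\hat{\mathbb G}_N^\pi$ has the same weak limit, in probability.*

This is the variance of the optimal augmented IPW estimator of [19], attained here without calibration.

## 6 Appendix

### 6.1 Additional notation

We use two published inequalities.

*Efron–Stein inequality* [2, Theorem 3.1]. Let $F$ be a function of independent variables. Then $\operatorname{Var}F\le\frac12\sum_lE(F-F^{(l)})^2$, where $F^{(l)}$ is obtained by resampling the $l$th variable. Also $\operatorname{Var}F\le\sum_lE(F-F_l)^2$ for any functions $F_l$ that do not involve the $l$th variable.

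*Martingale normal approximation* [13, 15]. Let $X_t$ be martingale differences with total variance $\sigma^2$ and sum of conditional variances $Q$. Then
$$\sup_x\Big|P\Big(\sum_tX_t\le\sigma x\Big)-\Phi(x)\Big|\le C\Big(\frac{\sum_tEX_t^4+\operatorname{Var}Q}{\sigma^4}\Big)^{1/5}. \tag{6.1}$$

We also use Dudley's entropy bound and symmetrization [22, Corollary 2.2.8 and Lemma 2.3.6].

Give each unit an independent Poisson clock of rate one. Each ring carries an independent mark, consisting of an ordering of the labels and a uniform variable that drives the update. When an undecided unit rings, it starts a step. The resulting sequence of steps has the law described in Section 2.

Let $U_s$ be the set of undecided units at time $s$. Every step decides a unit, so $E|U_s|\le Ne^{-s}$. For the same reason, the part $Q_{>s}$ of $Q$ accumulated after time $s$ is at most $Cb^2|U_s|$. Hence
$$EQ_{>s}\le Cb^2Ne^{-s},\qquad EQ_{>s}^2\le Cb^4N^2e^{-s}. \tag{6.2}$$

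For $i$ in the current undecided set $U$, let $r_i$ be the distance to its $k$th nearest neighbour in $U$, with $r_i=\infty$ if $|U|\le k$. Let $B_i$ be the closed ball with centre $V_i$ and radius $r_i$. Set
$$T=\lceil3\log N\rceil,\qquad L=A(\log N)^{d+1},$$
where $A$ is a sufficiently large constant depending on $d$ and $k$.

### 6.2 Proofs

#### 6.2.1 The density of undecided units

The first lemma is the standard cone argument for nearest neighbours [4].

**Lemma 6.1.** *Each point of $\mathbb R^d$ lies in at most $D=D(d,k)$ of the balls $B_i$, $i\in U$.*

*Proof.* The case $|U|\le k$ is trivial. Fix $x$, and cover $\mathbb R^d$ by finitely many cones with apex $x$ and angular diameter less than $60^\circ$. Suppose that one cone contains $k+1$ units with $V_i\ne x$ and $x\in B_i$. Take the one farthest from $x$. The other $k$ are strictly closer to it than $x$ is, so $r_i<|V_i-x|$. This contradicts $x\in B_i$. ∎

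Fix $x\in\mathbb R^d$ and $\ell>0$. Define
$$\phi(y)=e^{-|y-x|/\ell},\qquad \phi_i=\phi(V_i),\qquad M=\sum_{i\in U}\phi_i,\qquad S=\sum_{i:\,p_i=1}\phi_i .$$
The processes $M$ and $M+S$ are nonincreasing, with jumps of size at most $k+1$. Write $\lambda(Z)$ for the expected rate of decrease of a process $Z$.

Call $(Z,a)$ *admissible* if it is $(M,1)$ under Condition 2.2(a), or if it is $(M,2)$ or $(M+S,1)$ under Condition 2.2(b).

**Lemma 6.2.** *If $M\ge L$, then $\lambda(M)\ge M-CM^{1-1/d}$. If $(Z,a)$ is admissible and $Z\ge L$, then $\lambda(Z)\le aZ+CZ^{1-1/d}$.*

*Proof.* If $|U|\le k+1$, only $Z=M+S$ can be as large as $L$. Its rate of decrease is then at most $(k+1)^2$. So assume that $|U|>k+1$.

Let $\phi_i^*$ be the maximum, and $o_i$ the oscillation, of $\phi$ over the undecided units in $B_i$. Then $o_i\le2\phi_i^*\min(1,r_i/\ell)$. Lemma 6.1 gives $\sum_i\phi_i^*\le DM$.

Put $u=\min(r_i,\ell)$. The part of $B_i$ within distance $u$ of a maximizing unit contains a ball of radius $u/2$, and $\phi\ge\phi_i^*/e$ there. Therefore
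$$\sum_{i\in U}\phi_i^*\min(1,r_i/\ell)^d\le C\ell^{-d}\sum_{i\in U}\int_{B_i}\phi\le CD\ell^{-d}\int_{\mathbb R^d}\phi\le C .$$
Hölder's inequality now gives $\sum_io_i\le CM^{1-1/d}$.

A step started by $i$ decides at least one unit, and each decided unit has weight within $o_i$ of $\phi_i$. Thus $\lambda(M)\ge M-\sum_io_i$. For an admissible pair, a step removes at most $a$ units from $Z$. Thus $\lambda(Z)\le a(M+\sum_io_i)$, and $M\le Z$. ∎

**Lemma 6.3.** *Let $0\le s\le u\le T$.*

1. *$P\{M_u>\max(L,e^2M_0e^{-u})\}\le N^{-10}$.*
2. *Let $(Z,a)$ be admissible, and put $y=e^{-2}Z_se^{-a(u-s)}$. On the event $\{y\ge L\}$, the conditional probability of $\{Z_u<y\}$ given the past at time $s$ is at most $N^{-10}$.*
3. *$P\{\sup_sS_s>2\nu M_0/N+40(k+1)\log N\}\le N^{-10}$.*

*Proof.* Put $q=10\log N$ and $\kappa=q(k+1)/L$. As long as the process is at least $L$, a relative jump $h$ satisfies $qh\le\kappa$. Consequently
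$$(1-h)^q\le1-qh(1-\kappa),\qquad (1-h)^{-q}\le1+\frac{qh}{1-\kappa}.$$
For large $A$, both $\kappa$ and $CL^{-1/d}$ are small multiples of $1/T$. By Lemma 6.2, the processes
$$e^{q(1-1/T)u}M_u^q\qquad\text{and}\qquad e^{-q(a+1/T)(u-s)}Z_u^{-q}$$
are supermartingales when stopped at the first time that $M$, respectively $Z$, falls below $L$.

On the event in part 1, the first process has not been stopped and has grown by a factor of at least $e^q$. On the event in part 2, the stopped value of $Z$ is below $y$, so the second process has grown by a factor of at least $e^q$. Markov's inequality proves both parts.

For part 3, let $\Psi=\sum_i\phi_i(p_i-p_i^2/2)$. In one step with increment $\gamma$,
$$E\Delta\Psi=-\tfrac12\sum_i\phi_iE\gamma_i^2,\qquad|\Delta\Psi|\le k+1,\qquad(\Delta\Psi)^2\le(k+1)\sum_i\phi_i\gamma_i^2 .$$
Since $e^h\le1+h+h^2$ for $|h|\le1$, the process $\exp\{\Psi/(2k+2)\}$ is a supermartingale. Now use $S\le2\Psi$, $\Psi_0\le\nu M_0/N$ and the maximal inequality. ∎

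Put $s_0=\infty$ under Condition 2.2(a). Under Condition 2.2(b), put $s_0=\max\{0,\log(N/(8e^2\nu))\}$. For $j=1,\dots,T$, define
$$\theta_j=e^{(j-s_0)_+},\qquad \ell_j^\beta=2e^5KLe^j\theta_j/N .$$

**Lemma 6.4.** *Assume Conditions 2.1 and 2.2, and suppose that $\ell_j\le1$. With probability at least $1-3N^{-9}$, every radius $r_i$ up to time $j$ is at most $\ell_j\log N$.*

*Proof.* Take $x=V_i$ and $\ell=\ell_j$. Condition 2.1 gives
$$M_0\ge N\ell^\beta/(eK)=2e^4Le^j\theta_j .$$
We claim that $M_j\ge L$ with probability at least $1-3N^{-10}$. Under (a) this follows from Lemma 6.3(2).

Under (b), put $s=\min(j,s_0)$. If $s>0$, apply Lemma 6.3(2) to $M+S$, together with Lemma 6.3(3). Outside an event of probability $2N^{-10}$,
$$M_s\ge e^{-2}M_0e^{-s}-2\nu M_0/N-40(k+1)\log N\ge\frac{M_0e^{-s}}{2e^2}.$$
The final bound is trivial if $s=0$. Lemma 6.3(2), applied to $(M,2)$ between times $s$ and $j$, then gives
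$$M_j\ge\frac{M_0e^{-j}}{2e^4\theta_j}\ge L$$
outside a further event of probability $N^{-10}$. This proves the claim.

Units farther than $\ell\log N$ from $V_i$ contribute at most $1$ to $M_j$. So at least $k+1$ units within that distance are undecided at time $j$, and hence at all earlier times. A union bound over $i$ completes the proof. ∎

#### 6.2.2 The spread of a disturbance

Fix a set $B$ of units. Run two copies of the design, with independent clocks and marks on $B$ and with the same clocks and marks elsewhere.

We construct a growing set $\Gamma$ outside which the two copies agree. Initially $\Gamma=B$, and its members have generation $0$. A ring of unit $i$ is *exposed* in either of the following cases.

- The unit $i$ belongs to $\Gamma$. It is then the *witness* of the ring.
- The unit $i\notin\Gamma$ is undecided, and in one of the copies the ball $B_i$ contains a unit of $\Gamma$ that is undecided in that copy. We choose one such unit as the witness.

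At an exposed ring, add to $\Gamma$ all members of the resulting clusters in both copies. New members receive the generation of the witness plus one.

Any other ring of an undecided unit produces the same step in both copies. Indeed, all undecided units in the smaller of the two balls lie outside $\Gamma$, so they are undecided in both copies. The two radii are therefore equal, and the two balls contain the same undecided units with the same probabilities. The common mark then gives the same cluster and the same update. Thus the copies always agree outside $\Gamma$, and their steps differ only at exposed rings.

**Lemma 6.5.** *We have $E|\Gamma_s|^2\le|B|^2e^{C_1s}$ for some $C_1=C_1(d,k)$. There is $G\le C\log N$ such that, with probability at least $1-N^{-10}$, all generations at time $T$ are at most $G$.*

*Proof.* By Lemma 6.1, each member of $\Gamma$ serves as a witness at rate at most $2+2D$. Each exposed ring adds at most $2(k+1)$ members. So the drift of $|\Gamma|^2$ is at most $C_1|\Gamma|^2$, which gives the first claim.

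In the same way, the drift of $\sum_{l\in\Gamma}e^{\operatorname{gen}(l)}$ is at most a constant times its value. Its mean at time $T$ is therefore at most $Ne^{CT}$. Markov's inequality gives the second claim. ∎

#### 6.2.3 Concentration of the predictable variation

*Proof of Lemma 4.1.* **Arbitrary frames.** Resample the clock and marks of a single unit. Every exposed step decides a unit of $\Gamma$. So each copy makes at most $|\Gamma_s|$ exposed steps by time $s$, and $Q-Q_{>s}$ changes by at most $Cb^2|\Gamma_s|$. The Efron–Stein inequality, Lemma 6.5 and (6.2) give
$$\operatorname{Var}Q\le Cb^4\big(Ne^{C_1s}+N^2e^{-s}\big).$$
Take $s=\log N/(C_1+1)$. This proves the first bound.

**Regular frames.** Let $Q_j$ be the part of $Q$ accumulated during $(j-1,j]$. We show that, for $j\le T$,
$$\operatorname{Var}Q_j\le Cb^2(\log N)^{3d+1}\theta_j\,EQ_j+Cb^4N^{-6}. \tag{6.3}$$

Suppose first that $\ell_j>1$. Then $Ne^{-j}\le CL\theta_j$. Lemma 6.3(1) with $\ell=1$ shows that $|U_{j-1}|\le CL\theta_j$ with probability at least $1-N^{-10}$. On this event $Q_j\le Cb^2L\theta_j$, and always $Q_j\le Cb^2N$. So $EQ_j^2$ satisfies the bound in (6.3).

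Now suppose that $\ell_j\le1$. Partition $\mathbb R^d$ into cubes of side $R=2G\ell_j\log N$, where $G\ge1$ comes from Lemma 6.5. At most $N$ of the cubes contain units. For such a cube $B$, let $B^+$ be the closed concentric cube of side $3R$. Let $Q_j(B^+)$ be the sum of $v_t$ over the steps in window $j$ whose clusters lie in $B^+$.

Resample the clocks and marks in $B$, and mark the second copy with a prime. Outside an event of probability $CN^{-9}$, the conclusions of Lemmas 6.4 and 6.5 hold in both copies. Each new member of $\Gamma$ is then within $2\ell_j\log N$ of its witness. So every exposed cluster up to time $j$ lies in $B^+$, and
$$|Q_j-Q_j'|\le\max\{Q_j(B^+),\,Q_j'(B^+)\}. \tag{6.4}$$

Next apply Lemma 6.3(1) with $\ell=R$ and with $x$ a frame point in $B$. Summing the upper bound of Condition 2.1 over shells gives $M_0\le CNR^\beta$. Also $\phi\ge c$ on $B^+$. With probability at least $1-N^{-10}$, the number of undecided units in $B^+$ at time $j-1$ is therefore at most
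$$C\max(L,NR^\beta e^{-j})\le C(\log N)^{2d}L\theta_j\le C(\log N)^{3d+1}\theta_j .$$
Each step counted in $Q_j(B^+)$ decides one of these units. Hence $Q_j(B^+)\le Cb^2(\log N)^{3d+1}\theta_j$ on this event, and the same holds for the second copy. Together with (6.4), this gives
$$E(Q_j-Q_j')^2\le Cb^2(\log N)^{3d+1}\theta_j\,EQ_j(B^+)+Cb^4N^{-7}.$$
The cubes $B^+$ have bounded overlap, so $\sum_BQ_j(B^+)\le CQ_j$. The Efron–Stein inequality over the cubes proves (6.3).

By the Cauchy–Schwarz inequality, (6.2) and (6.3),
$$\operatorname{Var}Q\le2T\sum_{j\le T}\operatorname{Var}Q_j+2EQ_{>T}^2\le Cb^2(\log N)^{3d+2}\sum_{j\le T}\theta_jEQ_j+Cb^4 .$$
The terms with $j\le s_0$ sum to at most $\sigma^2$. Under (a) there are no other terms. Under (b), each remaining term is at most $Cb^2Ne^{-s_0}\le Cb^2\nu$ by (6.2), and there are at most $T$ of them. ∎

#### 6.2.4 Normal approximation and the bootstrap

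*Proof of Theorem 4.1.* We may assume that $\varepsilon\le1$. Apply (6.1) to $X_t=\langle\gamma_t,z\rangle$, using the filtration that reveals each cluster before its update. Since $|X_t|\le(k+1)b$,
$$\sum_tEX_t^4\le Cb^2\sigma^2\le CNb^4 .$$
In each of the three cases this is at most $C\varepsilon\sigma^4$. In cases 2 and 3, $\varepsilon\le1$ implies $b\le\sigma$. Lemma 4.1 therefore gives $\operatorname{Var}Q\le C\varepsilon\sigma^4$ in every case. ∎

*Proof of Theorem 4.2.* Given the steps, $\hat\sigma^2$ has mean $Q$. By (2.1), its conditional variance is at most $\sum_tv_t^2/(\rho w_t)\le Cb^2Q/\rho$. Thus $E\hat\sigma^2=\sigma^2$ and
$$\operatorname{Var}\hat\sigma^2\le\operatorname{Var}Q+Cb^2\sigma^2/\rho\le C\varepsilon'\sigma^4 . \tag{6.5}$$

The Kolmogorov distance between $N(0,\hat\sigma^2)$ and $N(0,\sigma^2)$ is at most $|\hat\sigma^2/\sigma^2-1|$. With Theorem 4.1, this gives the bootstrap bound.

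For the coverage, split according to whether $|\hat\sigma^2/\sigma^2-1|\le\delta$, where $\delta\le1/2$. The error is at most $C(\varepsilon^{1/5}+\delta+\varepsilon'/\delta^2)$. Take $\delta=\varepsilon'^{1/3}$; the claim is trivial if this exceeds $1/2$. ∎

*Proof of Theorem 4.3.* Write $\|\cdot\|_N$ for the $L_2$ norm under the empirical measure of the cohort.

**Step 1: the modulus of $\mathbb H_N$.** Put $c_0=4(k+1)$, and suppose that $|a_i|\le1/c_0$ for all $i$. Let
$$\Psi=\sum_ia_ip_i+c_0\sum_ia_i^2p_i(1-p_i).$$
In one step, $E\Delta\Psi=-c_0\sum_ia_i^2E\gamma_i^2$, $|\Delta\Psi|\le1/2$, and $(\Delta\Psi)^2\le c_0\sum_ia_i^2\gamma_i^2$. So $e^\Psi$ is a supermartingale.

For a general vector $a$, a coordinate with $|a_i|>1/c_0$ contributes at most $c_0a_i^2$ to $\langle a,\xi-\pi\rangle$. Hence $Ee^{\langle a,\xi-\pi\rangle}\le e^{c_0|a|^2}$ for all $a$. Dudley's bound now shows that
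$$E\sup_{\|f-g\|_N\le\delta}|\mathbb H_N(f-g)|\to0\quad\text{as }\delta\downarrow0,$$
uniformly in $N$.

**Step 2: the modulus of $\mathbb H_N^*$.** Let $\mu$ be the measure that puts mass $N^{-1}\sum_tI_t(\Sigma_t)_{ii}/(\rho w_t)$ on $W_i$. Its total mass is $O_P(1)$. Given the data, $\mathbb H_N^*$ is Gaussian, and the variance of $\mathbb H^*_N(f-g)$ is at most $C\mu(f-g)^2$.

Given the steps, the mean $\bar\mu$ of $\mu$ puts mass $A_i/N$ on $W_i$, where $A_i=\sum_t(\Sigma_t)_{ii}$. The expected remaining variation of $p_i$ never exceeds $1/4$, so $EA_i^2\le1/8$. The Cauchy–Schwarz inequality gives
$$\bar\mu(f-g)^2\le O_P(1)\,\|f-g\|_N\quad\text{uniformly in }f,g .$$

Each audit adds to $\mu$ a probability measure multiplied by $(k+1)/(\rho N)$, and the audits are independent given the steps. The class $\{(f-g)^2\}$ also has a finite uniform entropy integral. Symmetrization and Dudley's bound therefore give
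$$E\sup_{f,g}\big|(\mu-\bar\mu)(f-g)^2\big|\le\frac{C}{\rho N}\,E\Big(\sum_tI_t\Big)^{1/2}\le C(\rho N)^{-1/2}.$$
A further application of Dudley's bound, under $\mu$, shows that $\mathbb H_N^*$ is asymptotically equicontinuous for $\|\cdot\|_N$, in probability.

**Step 3: finite-dimensional laws.** By Steps 1 and 2, it suffices to compare the two processes on a $\delta$-net for $\|\cdot\|_N$. The size of such a net is bounded in $N$. Pass to a subsequence along which its size is constant and the covariance matrix of $\mathbb H_N$ on it converges.

For any linear combination of the net functions, $b$ is bounded. Either $\sigma^2/N\to0$, or Theorem 4.1(1) applies. So $\mathbb H_N$ has the corresponding normal limit on the net. By Lemma 4.1 and the first inequality in (6.5), $\operatorname{Var}(\hat\sigma^2/N)\to0$ for each combination. The Gaussian vector $\mathbb H_N^*$ thus has the same limit, in probability. ∎

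#### 6.2.5 Variance bounds and applications

*Proof of Proposition 2.1.* Suppose that $m\ge2$ units are undecided. Lemma 6.1 and a comparison of volumes give $\sum_ir_i^d\le C$. So the length $r_t$ of the next contest satisfies $Er_t^d\le C/m$, conditionally on the past. Each value of $m$ occurs at most once, and hence $E\sum_tr_t^d\le C\log N$.

Each contest has $v_t\le H^2w_tr_t^{2s}$, and $E\sum_tw_t\le n/2$ by (2.1). Hölder's inequality gives
$$E\sum_tw_tr_t^{2s}\le n^{1-2s/d}\Big(E\sum_tr_t^d\Big)^{2s/d}.$$
A last lone unit contributes at most $b^2/4$. ∎

*Proof of Proposition 3.1.* Divide $[0,1]^d$ into $m^d$ equal cubes. Put two units at distance $1/(10m)$ at the centre of each cube, so that $N=2m^d$. Every contest takes place within a pair and decides both of its units. Thus $\sigma^2$ is four times the number of pairs with unequal outcomes.

Give the pairs independent outcomes that are marginally fair signs and that are unequal with probability $a\in\{1/4,1/2\}$. The observed data have the same law for both values of $a$, while $\sigma^2/N\to2a$ in probability. No number is within a relative error of $1/4$ of both limits. So every estimator fails with limiting probability at least $1/2$ for one of the two values of $a$. ∎

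*Proof of Corollary 5.1.* Condition 2.2(a) holds almost surely, and Condition 2.1 holds with probability tending to one. It suffices to show that $\sigma^2/\Lambda\to\infty$ in probability. Put $h=N^{-1/d}$ and
$$\mathcal E_N=N^2E\big[(z_1-z_2)^2\,1\{|V_1-V_2|\le h\}\big].$$
Let $F$ be the sum of $(z_i-z_l)^2$ over the ordered pairs $(i,l)$ for which $l$ is the only other unit within distance $h$ of $i$.

Consider one such pair. Until $i$ or $l$ is touched, steps touching them occur at rate at most $2D$. A contest between them started by $i$ occurs at rate one. With probability at least $1/(2D)$, this contest therefore takes place with the original probabilities. Hence $\sigma^2\ge cF$.

A ball of radius $h$ has probability at most $C/N$, so $EF\ge c\mathcal E_N$ for large $N$. Let $F_l$ be computed without unit $l$. Lemma 6.1 with $k=2$ shows that deleting $l$ alters a bounded number of terms, so $|F-F_l|\le C$. Moreover,
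$$\sum_l|F-F_l|\le2\sum_{i\ne l}(z_i-z_l)^2\,1\{|V_i-V_l|\le h\}.$$
The Efron–Stein inequality gives $\operatorname{Var}F\le C\mathcal E_N$. By Chebyshev's inequality, it remains to show that $\mathcal E_N/\Lambda\to\infty$.

In case 3, $\mathcal E_N\ge cN\,E\operatorname{Var}(Z\mid V)$, which suffices. In the other cases, divide the cube into $m^d$ equal cells, with $m=\lceil\sqrt{d+3}/h\rceil$. Points in equal or face-adjacent cells are within distance $h$. For such a pair of cells, consider the mean squared difference between independent values of $Z$ drawn from the two cells. Let $J$ be the sum of these quantities over all such pairs. Then $\mathcal E_N\ge cJ$.

Join any two cells by changing one coordinate at a time, and draw independent values of $Z$ along the path. Each path has at most $dm$ edges, and each edge lies on at most $Cm^{d+1}$ paths. The Cauchy–Schwarz inequality along the paths gives
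$$\operatorname{Var}Z\le Cm^{-2d}\cdot m\cdot m^{d+1}J .$$
Hence $\mathcal E_N\ge cN^{1-2/d}\operatorname{Var}Z$, which proves case 1.

In case 2, squared differences and absolute differences of $Z$ are comparable. The triangle inequality can then replace the Cauchy–Schwarz inequality, which saves a factor $m$. This gives $\mathcal E_N\ge cN^{1/2}$. ∎

*Proof of Corollary 5.2.* Let $\Sigma$ be the covariance matrix of $\xi$ given the frame. By (2.1),
$$a^T\Sigma a\le2\sum_ia_i^2\pi_i(1-\pi_i)\le|a|^2/2 .$$
Write $z_i=\psi(V_i)+e_i$, where $\psi(V)=E\{f(W)/\pi(V)\mid V\}$.

Given the frame, $e^T\Sigma e$ has mean $\sum_i\pi_i(1-\pi_i)\operatorname{Var}(z_i\mid V_i)$. Its variance is at most $C\operatorname{tr}\Sigma^2\le CN$. Next, approximate $\psi$ in $L_2$ by bounded Lipschitz functions. Proposition 2.1 with $s=1/2$, together with the bound on $\Sigma$, gives $\psi^T\Sigma\psi=o_P(N)$. The cross term is $o_P(N)$ by the Cauchy–Schwarz inequality. So the conditional covariances of $\mathbb H_N$ converge in probability to those of $\mathbb H$.

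By Condition 4.1, $\|f-g\|_N$ converges to the $L_2(P_0)$ distance uniformly over $f,g\in\mathcal F$. The proof of Theorem 4.3 now shows that $\mathbb H_N$ and $\mathbb H_N^*$ converge conditionally to $\mathbb H$, in probability. The complete-data empirical process is a function of the cohort and converges to $\mathbb G$. Since $\mathbb G_N^\pi$ is the sum of this process and $\mathbb H_N$, the first claim follows.

The second term of $\hat{\mathbb G}_N^\pi$ is conditionally Gaussian and conditionally independent of $\mathbb H_N^*$. Step 1 of the proof of Theorem 4.3, applied also to products of functions in $\mathcal F$, shows that its covariance converges uniformly to that of $\mathbb G$. Dudley's bound gives its asymptotic equicontinuity. This proves the second claim. ∎
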